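\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof.}\hspace{1mm}}
      {\hfill$\Box$\medskip}
\def\qed{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{Equality in the Hoffman bound for regular intersecting families, and intersecting designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ihringer and Kupavskii proved a Hoffman-type bound on the size of an intersecting family of $k$-subsets of an $n$-set in which all points have the same degree. We determine all parameters for which it is attained: when $n>2k$, they are $(n,k)=(7,3)$ and $(9,4)$. We also find, up to a logarithmic factor, how much regularity an intersecting family can have. Intersecting $t$-designs exist whenever $2k\le n\le \varepsilon k^2/(t\log k)$, while for $t\ge 4$ and $n\ge Ck^2/t$ the largest intersecting subfamilies of any $t$-design are its stars.
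\end{abstract}

\section{Introduction}\label{sec_intro}

Let $n\ge 2k$ be positive integers and write $[n]=\{1,\dots,n\}$. A family of $k$-subsets of $[n]$ is \emph{intersecting} if no two of its members are disjoint. By the theorem of Erd\H os, Ko and Rado \cite{ekr}, such a family has size at most $\binom{n-1}{k-1}$. For $n>2k$ equality holds only for a \emph{star}, the family of all $k$-sets through one point. The book \cite{godsil-meagher} describes the algebraic approach to this theorem and to its many analogues.

The \emph{degree} of a point is the number of members containing it, and a nonempty family is \emph{regular} if all $n$ degrees are equal. Stars are very far from regular, so one may ask what happens to the Erd\H os-Ko-Rado theorem when regularity is imposed. Lov\'asz and F\"uredi (see \cite{furedi}) showed that a regular intersecting family can exist only if $n\le k^2-k+1$. Ellis, Kalai and Narayanan \cite{ekn} studied the families with a transitive automorphism group. For general regular intersecting families $\F$ with $k\ge 3$, Ihringer and Kupavskii \cite{ik} used a variant of Hoffman's bound to prove that
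\begin{equation}\label{eq:ik}
|\F|\le \alpha(n,k)\binom nk,\qquad\text{where}\quad \alpha(n,k)=\frac{(k)_3}{(k)_3+(n-k)_3}.
\end{equation}
Here $(x)_i=x(x-1)\cdots(x-i+1)$. We call a regular intersecting family \emph{tight} if it attains \eqref{eq:ik}.

For $n=2k$, Brace and Daykin \cite{brace-daykin} showed that tight families exist exactly when $k$ is not a power of $2$. For $n>2k$, Ihringer and Kupavskii knew only sporadic examples. They showed that equality forces $3(k)_3/(n^2-3kn-n+3k^2)$ to be an integer. This leaves infinitely many cases open, among them all those with $n=2k+1$, $n=3k-2$ or $n=3k$. Our main result settles the problem.

\begin{theorem}\label{thm_tight}
Let $k\ge 3$ and $n>2k$. A regular intersecting family of $k$-subsets of $[n]$ attaining \eqref{eq:ik} exists if and only if $(n,k)=(7,3)$ or $(n,k)=(9,4)$.
\end{theorem}

The new part is the ``only if'' direction. The characteristic function of a tight family is a polynomial of degree three, and it defines an equitable partition of the Johnson graph into two parts. The closest structural results that we know are those of Vorob'ev \cite{vorobev} on such partitions of degree two, and of Filmus and Ihringer \cite{filmus-ihringer} on Boolean functions of bounded degree when $k$ is sufficiently large. Our proof covers every $k$ and needs no computer search.

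Ihringer and Kupavskii also considered a stronger kind of regularity. A family of $k$-subsets of $[n]$, called \emph{blocks}, is a \emph{$t$-design} (or is $t$-subset-regular) if all $t$-subsets of $[n]$ lie in the same positive number of blocks. We call $t$ the \emph{strength}, and we allow repeated blocks only where this is stated. Projective planes are intersecting $2$-designs, and the Steiner systems $S(4,5,11)$ and $S(4,7,23)$ are intersecting $4$-designs. It was noted in \cite{ik} that an intersecting $t$-design cannot exist when $t$ is a large fraction of $k$. We show that these designs exist for every $t$, even with $n$ nearly quadratic in $k$.

\begin{theorem}\label{thm_exist}
There is an absolute constant $\varepsilon>0$ such that for all $t\ge1$, $k\ge 2$ and $2k\le n\le \varepsilon k^2/(t\log k)$, there is an intersecting $t$-design of $k$-subsets of $[n]$.
\end{theorem}

Apart from the factor $\log k$, this range cannot be enlarged. For $t\le 3$ this follows from $n\le k^2-k+1$. For larger $t$ it follows from the next theorem, which says that once the strength exceeds a constant multiple of $k^2/n$, the conclusion of the Erd\H os-Ko-Rado theorem holds inside the design. A star of a design is the set of all its blocks through one point.

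\begin{theorem}\label{thm_ekr}
There is an absolute constant $C$ such that the following holds for $4\le t\le k$ and $n\ge Ck^2/t$. If $\D$ is a $t$-design of $k$-subsets of $[n]$, possibly with repeated blocks, and $\F\subseteq\D$ is intersecting, then $|\F|\le \frac kn|\D|$, with equality only if $\F$ is a star of $\D$.
\end{theorem}

Rands \cite{rands} obtained this conclusion for every $t\ge 2$ when $n$ is at least of order $k^3$. The range in Theorem~\ref{thm_ekr} widens as $t$ grows, and at $t=k$ it is linear in $k$, as in the Erd\H os-Ko-Rado theorem itself. The order $k^2/t$ is best possible by Remark~\ref{rem_sharp}.

Section~\ref{sec_tight} contains the proof of Theorem~\ref{thm_tight}. Theorems~\ref{thm_exist} and~\ref{thm_ekr} are proved in Section~\ref{sec_strength}, and we close with a few questions.

\section{Proof of Theorem \ref{thm_tight}}\label{sec_tight}

The proof has two steps. We first show that the upper shadow of a tight family is again tight, which reduces the problem to $n=2k+1$. In that case we show that the integrality of the characteristic function forces its coefficients to have a larger norm than a direct count allows.

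We use the following standard facts about the Johnson scheme (see \cite{delsarte} and \cite[Chapter 6]{godsil-meagher}). A real function $c$ on the $j$-subsets of $[n]$ is \emph{harmonic of degree $j$} if $\sum_{T\supset R}c(T)=0$ for every $(j-1)$-set $R$. We write $\|c\|^2=\sum_T c(T)^2$, and $\hat c(Y)=\sum_{T\subseteq Y}c(T)$ for $Y\subseteq[n]$. For $k\le n/2$, the space of real functions on $k$-sets is an orthogonal sum $E_0\oplus\cdots\oplus E_k$, where $E_j$ consists of the functions $\hat c$ with $c$ harmonic of degree $j$. For such $c$,
\begin{equation}\label{eq:norm}
\sum_{|X|=k}\hat c(X)^2=\binom{n-2j}{k-j}\|c\|^2.
\end{equation}
The adjacency matrix of the Kneser graph, in which disjoint $k$-sets are adjacent, acts on $E_j$ as multiplication by $\lambda_j=(-1)^j\binom{n-k-j}{k-j}$. A nonempty family is regular if and only if its characteristic function is orthogonal to $E_1$.

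We also need the identity
\begin{equation}\label{eq:compl}
\hat c([n]\setminus Y)=(-1)^j\hat c(Y).
\end{equation}
To see it, let $\sigma_i$ be the sum of $c(T)$ over all $T$ with $|T\cap Y|=i$. Adding the harmonic conditions over all $R$ with $|R\cap Y|=i$ gives $(i+1)\sigma_{i+1}+(j-i)\sigma_i=0$ for $0\le i<j$, and so $\sigma_0=(-1)^j\sigma_j$.

Our starting point is the following lemma from \cite{ik}, whose short proof we recall.

\begin{lemma}\label{lem_cubic}
Let $k\ge3$ and $n>2k$. The characteristic function of a tight family is $\alpha(n,k)+\hat c$ for some harmonic $c$ of degree $3$.
\end{lemma}
\begin{proof}
Put $\alpha=\alpha(n,k)$. By regularity the characteristic function is $\alpha+f_2+\cdots+f_k$ with $f_j\in E_j$. Let $w_j$ be the mean of $f_j^2$. Then $\sum_j w_j=\alpha(1-\alpha)$, and since the family is intersecting, $\lambda_0\alpha^2+\sum_j\lambda_jw_j=0$. The definition of $\alpha$ gives $\lambda_0\alpha+\lambda_3(1-\alpha)=0$. Hence $\sum_{j\ge2}(\lambda_j-\lambda_3)w_j=0$. As $n>2k$, we have $\lambda_j>\lambda_3$ for all $j\ge 2$ other than $3$, so only $w_3$ can be nonzero.
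\end{proof}

If a family of $k$-sets has characteristic function $\alpha+\hat c$ with $c$ of degree $3$, then the number of its members inside a set $Y$ of size $r\ge k$ is
\begin{equation}\label{eq:count}
\binom rk\alpha+\binom{r-3}{k-3}\hat c(Y)=\binom rk\left(\alpha+\frac{(k)_3}{(r)_3}\,\hat c(Y)\right).
\end{equation}

\begin{lemma}\label{lem_shadow}
Let $k\ge 3$ and $n\ge 2k+2$, and let $\F$ be a tight family of $k$-subsets of $[n]$. Then the family $\G$ of all $(k+1)$-sets containing a member of $\F$ is tight. Moreover, $n\ne 2k+2$.
\end{lemma}
\begin{proof}
Let $\alpha+\hat c$ be the characteristic function of $\F$, and let $|Y|=k+1$. If $Y\notin\G$, then $Y$ contains no member of $\F$. If $Y\in\G$, then $[n]\setminus Y$ contains no member of $\F$, because $\F$ is intersecting. By \eqref{eq:count} and \eqref{eq:compl},
\[
\hat c(Y)=-\alpha\frac{(k+1)_3}{(k)_3}\quad\text{if }Y\notin\G,\qquad
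\hat c(Y)=\alpha\frac{(n-k-1)_3}{(k)_3}\quad\text{if }Y\in\G.
\]
So the characteristic function of $\G$ is
\[
\alpha(n,k+1)+\kappa\hat c,\qquad\text{where}\quad \kappa=\frac{(k)_3}{\alpha\big((k+1)_3+(n-k-1)_3\big)}.
\]
Since $k+1\le n/2$, the function $\hat c$ on $(k+1)$-sets is orthogonal to $E_0$ and $E_1$. Thus $\G$ is regular and has density $\alpha(n,k+1)$. It is clearly intersecting, and hence tight.

Suppose that $n=2k+2$. Then $\alpha(n,k+1)=1/2$ and $\kappa\alpha=(k-2)/(2k+2)$. Take a $k$-set $X\notin\F$. We have $\hat c(X)=-\alpha$, so $\hat c([n]\setminus X)=\alpha$. By \eqref{eq:count} applied to $\G$, the number of members of $\G$ inside the $(k+2)$-set $[n]\setminus X$ is
\[
\frac{k+2}{2}+\frac{(k-1)(k-2)}{2(k+1)}=k-1+\frac{3}{k+1}.
\]
This is not an integer for $k\ge3$, a contradiction.
\end{proof}

For $n=2k+1$ we compare the values of a function on sets that differ by exchanging two points. Such differences were used by Vorob'ev, Mogilnykh and Valyuzhenich \cite{vmv} to study supports of eigenfunctions of Johnson graphs. We combine them with an elementary inequality. Suppose that real numbers $y_1,\dots,y_N$ have sum zero and are all congruent modulo $1$ to a number $\tau\in(0,1)$, and that $g\tau\in\Z$ for a positive integer $g$. Each $y_i-\tau$ is an integer, so $(y_i-\tau)(y_i-\tau+1)\ge0$. Adding these inequalities gives
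\begin{equation}\label{eq:lattice}
\sum_{i=1}^N y_i^2\ge N\tau(1-\tau)\ge N\,\frac{g-1}{g^2}.
\end{equation}

\begin{lemma}\label{lem_quadratic}
Let $k\ge5$, and let $d$ be harmonic of degree $2$ on a set of $2k-1$ points. Suppose that $\hat d(U)\in\Z$ for every $(k-1)$-set $U$. Then all values of $d$ are congruent modulo $1$. If they are not integers, then
\[
\|d\|^2\ge\frac{(2k-1)(k-2)}{k-1},
\]
and for $k=5$ we even have $\|d\|^2\ge 9$.
\end{lemma}
\begin{proof}
Fix distinct points $x,y$, and put $e(z)=d(\{x,z\})-d(\{y,z\})$ for the other $2k-3$ points $z$. These numbers have sum zero, since $d$ is harmonic. The sum of $e$ over any $(k-2)$-set $W$ of these points equals $\hat d(W\cup\{x\})-\hat d(W\cup\{y\})$, which is an integer. Exchanging one point of $W$ shows that all the $e(z)$ are congruent modulo $1$, say to $\eta$. Both $(k-2)\eta$ and $(2k-3)\eta$ are integers, and $2k-3=2(k-2)+1$, so $\eta\in\Z$. Therefore $d$ takes congruent values on any two pairs sharing a point, and hence on all pairs.

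Suppose that the values of $d$ are congruent to $\tau\in(0,1)$. The sum of $d$ over the pairs through one point is zero, and so is its sum over all pairs. Thus $(2k-2)\tau$ and $(2k-1)(k-1)\tau$ are integers. Subtracting $k-1$ times the first from the second gives $(k-1)\tau\in\Z$. The general bound now follows from \eqref{eq:lattice} with $N=(2k-1)(k-1)$ and $g=k-1$.

If $k=5$, then $4\tau\in\Z$, and also $6\tau\in\Z$ because a $4$-set contains six pairs. So we may take $N=36$ and $g=2$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm_tight}: }
For $(n,k)=(7,3)$ the bound \eqref{eq:ik} equals $7$, and the Fano plane attains it. For $(n,k)=(9,4)$ it equals $36$. Choose four pairwise independent linear forms on $\mathbb{F}_3^2$, and take all sets
\[
\{v:\varphi(v)=i\}\cup\{w\},
\]
where $\varphi$ is one of these forms, $i\in\mathbb{F}_3$ and $\varphi(w)=i+1$. A $4$-set contains at most one line, so these are $36$ distinct sets. The family is invariant under translations and hence regular. Two members meet if their lines are equal or not parallel. If the lines are distinct and parallel, then the extra point of one member lies on the line of the other.

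For the converse, suppose that a tight family exists with $k\ge3$ and $n>2k$. Repeated use of Lemma~\ref{lem_shadow} shows that $n$ is odd and that there is a tight family of $(n-1)/2$-subsets of $[n]$. The pair $(9,3)$ is impossible, because \eqref{eq:ik} then equals $4$, and four triples cannot cover nine points equally often. It therefore suffices to rule out $n=2k+1$ with $k\ge5$.

Let $\F$ be a tight family with these parameters. By Lemma~\ref{lem_cubic} its characteristic function is $f=\alpha+\hat c$, where $\alpha=(k-2)/(2k-1)$. From \eqref{eq:norm} and the inequality $(2k+1)(2k-3)<4k(k-1)$ we get
\begin{equation}\label{eq:c}
\|c\|^2=\alpha(1-\alpha)\frac{\binom{2k+1}{k}}{\binom{2k-5}{k-3}}=\frac{8(2k+1)(2k-3)(k-2)}{k(k-1)(2k-1)}<16.
\end{equation}
For distinct points $a,b$, define a function on the pairs $P\subseteq[n]\setminus\{a,b\}$ by
\[
d_{ab}(P)=c(P\cup\{a\})-c(P\cup\{b\}).
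\]
Summed over the pairs $P$ through a point $x$, each of the two terms gives $-c(\{a,b,x\})$. So $d_{ab}$ is harmonic of degree $2$ on $2k-1$ points. For every $(k-1)$-set $U$ avoiding $a$ and $b$,
\[
\hat d_{ab}(U)=f(U\cup\{a\})-f(U\cup\{b\})\in\{0,1,-1\}.
\]
In particular, Lemma~\ref{lem_quadratic} applies to $d_{ab}$.

We claim that for every point $a$,
\begin{equation}\label{eq:d}
\sum_{b\ne a}\|d_{ab}\|^2=\frac{48(k-2)(2k-3)}{k(k-1)}.
\end{equation}
By \eqref{eq:norm}, the left-hand side multiplied by $\binom{2k-5}{k-3}$ counts the pairs $(Y,b)$ in which $Y$ is a $(k+1)$-set containing $a$, the point $b$ lies in $Y\setminus\{a\}$, and exactly one of $Y\setminus\{a\}$ and $Y\setminus\{b\}$ belongs to $\F$. By \eqref{eq:count} and \eqref{eq:compl}, the number of members of $\F$ inside a $(k+1)$-set $Y$ is
\[
(k+1)\alpha+(k-2)\big(\alpha-f([n]\setminus Y)\big)=(k-2)\big(1-f([n]\setminus Y)\big).
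\]
So only the sets $Y$ with $[n]\setminus Y\notin\F$ contribute, and each of them contains $k-2$ members and $3$ non-members.

By regularity, exactly $\alpha\binom{2k}{k}$ members of $\F$ avoid $a$. Hence there are $(1-\alpha)\binom{2k}{k}$ contributing sets $Y$. Of these, $\alpha\binom{2k}{k}$ have $Y\setminus\{a\}\in\F$ and contribute $3$ pairs each, and the others contribute $k-2$ pairs each. The total is
\[
\big(3\alpha+(k-2)(1-2\alpha)\big)\binom{2k}{k}=\frac{6(k-2)}{2k-1}\binom{2k}{k}.
\]
Since $\binom{2k}{k}\big/\binom{2k-5}{k-3}=8(2k-1)(2k-3)/(k(k-1))$, this proves \eqref{eq:d}.

Write $a\sim b$ if $a=b$ or $d_{ab}$ is integer-valued. By Lemma~\ref{lem_quadratic}, the latter holds as soon as one value of $d_{ab}$ is an integer. For distinct $a,b,b'$ and a pair $P$ avoiding all three, we have $d_{ab'}(P)=d_{ab}(P)+d_{bb'}(P)$. Thus $\sim$ is an equivalence relation.

Suppose first that it has at least two classes. Take $a$ in a smallest class, so that at least $k+1$ points $b$ satisfy $b\not\sim a$. If $k=5$, then Lemma~\ref{lem_quadratic} shows that the left-hand side of \eqref{eq:d} is at least $54$, while the right-hand side is $50.4$. If $k\ge6$, then Lemma~\ref{lem_quadratic} and \eqref{eq:d} give
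\[
k(k+1)(2k-1)\le 48(2k-3).
\]
For $k=6$ this reads $462\le432$, and for $k\ge7$ it fails because $k(k+1)>48$.

So there is only one class. Then $c$ takes congruent values modulo $1$ on any two triples sharing a pair, and hence all its values are congruent to one number $\tau\in[0,1)$. We have $\tau\ne0$, since the values of $\hat c=f-\alpha$ are not integers. Also $(n-2)\tau\in\Z$, since $c$ is harmonic. As $n\ge11$, inequality \eqref{eq:lattice} yields
\[
\|c\|^2\ge\binom n3\frac{n-3}{(n-2)^2}=\frac{n(n-1)}6\cdot\frac{n-3}{n-2}\ge\frac{110}{6}\cdot\frac89>16.
\]
This contradicts \eqref{eq:c}.
\qed

\section{Designs of larger strength}\label{sec_strength}

We begin with the construction. A nonempty set $\Pi$ of permutations of $[n]$ is \emph{$t$-wise uniform} if the number of its elements that map one given sequence of $t$ distinct points to another is the same for all choices of the two sequences. We need two existence theorems of Kuperberg, Lovett and Peled.

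\begin{theorem}\cite{klp}\label{thm_klp}
There is an absolute constant $C_0$ with the following properties. For $1\le t\le n$, there is a $t$-wise uniform set of at most $(C_0n)^{C_0t}$ permutations of $[n]$. For $1\le t\le m\le v$, there is a $t$-design of $m$-subsets of a $v$-set with at most $(C_0v/t)^{C_0t}$ blocks, none of them repeated.
\end{theorem}

The images of a random set under a small $t$-wise uniform set of permutations are pairwise intersecting. They need not be distinct, so we reserve part of each block to separate them.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm_exist}: }
Let $\varepsilon$ be sufficiently small. The hypothesis gives $n\le k^2$ and $t\log k\le\varepsilon k/2$, so $k$ is large and $m=\lfloor k/4\rfloor$ is at least $t$. Fix $Z\subseteq[n]$ of size $2m\le n/4$. By Theorem~\ref{thm_klp} there are a $t$-wise uniform set $\Pi$ of permutations of $[n]$ and a $t$-design $\D_0$ of $m$-subsets of $Z$, both of size at most $N=k^{C_1t}$, where $C_1$ is an absolute constant.

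We first find a $(k-m)$-set $X\subseteq[n]\setminus Z$ such that $\pi(X)\cap\pi'(X)\ne\emptyset$ for all $\pi,\pi'\in\Pi$. Form $X_0$ by taking each point outside $Z$ independently with probability $q=k/(4n)$. Given $\pi$ and $\pi'$, put $\sigma=\pi^{-1}\pi'$. There are at least $n-2|Z|\ge n/2$ points $w$ for which $\{w,\sigma(w)\}$ avoids $Z$. The set belonging to $w$ can meet only those belonging to $\sigma(w)$ and $\sigma^{-1}(w)$, so at least $n/6$ of these sets are pairwise disjoint. If $X_0$ contains one of them, then $\pi'(w)=\pi(\sigma(w))$ lies in $\pi(X_0)\cap\pi'(X_0)$. Hence the probability that $\pi(X_0)\cap\pi'(X_0)=\emptyset$ for some $\pi,\pi'$ is at most
\[
N^2(1-q^2)^{n/6}\le N^2e^{-k^2/(96n)}\le N^2k^{-t/(96\varepsilon)}<\frac12.
\]
By Markov's inequality, $|X_0|>k/2$ has probability at most $1/2$. We fix an outcome avoiding both events and extend it to a $(k-m)$-set $X\subseteq[n]\setminus Z$.

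Next choose a uniformly random permutation $\rho_\pi$ of $Z$ for each $\pi\in\Pi$, independently, and consider the $k$-sets
\[
B(\pi,D)=\pi\big(X\cup\rho_\pi(D)\big),\qquad \pi\in\Pi,\ D\in\D_0.
\]
Any two of them meet, by the choice of $X$. For a fixed $\pi$ they are distinct. For $\pi\ne\pi'$, conditioning on $\rho_{\pi'}$ shows that $B(\pi,D)=B(\pi',D')$ has probability at most $1/\binom{2m}{m}\le2^{-m}$. Since $N^4\le e^{2C_1\varepsilon k}<2^m$, we can fix the $\rho_\pi$ so that all these sets are distinct.

It remains to check that they form a $t$-design. For a $t$-set $S$ and a permutation $\rho$ of $Z$, let $u(S)$ be the number of $D\in\D_0$ with $S\subseteq X\cup\rho(D)$. This number does not depend on $\rho$, because a $t$-design is also an $i$-design for every $i\le t$. A $t$-set $T$ therefore lies in exactly $\sum_{\pi\in\Pi}u(\pi^{-1}(T))$ of the sets $B(\pi,D)$. As $\Pi$ is $t$-wise uniform, $\pi^{-1}(T)$ runs through all $t$-sets equally often, and the sum does not depend on $T$.
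\qed

For Theorem~\ref{thm_ekr} we cannot use the Kneser graph directly, since we do not know the spectrum of its restriction to $\D$. We truncate the inclusion-exclusion expansion of its adjacency matrix, which gives an operator whose eigenvalues are the same on every $t$-design. Hoffman's argument then bounds the $E_1$-component of $\F$ from below, and we play this against an upper bound involving the degrees. This last scheme was used by Friedgut \cite{friedgut} for product measures and by Huang and Zhao \cite{huang-zhao} for the family of all $k$-sets.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm_ekr}: }
Put $p=k/n$ and $\gamma=k^2/n$, so that $p\le1/C$ and $\gamma\le t/C$. The notation $o(\cdot)$ refers to $C\to\infty$ and is uniform in all other parameters. Let $r$ be the largest odd integer with $2r\le t$. Then $r\ge1$ and $t\le3(r+1)$. Let
\[
\delta=\binom{n-k}{k}\Big/\binom nk\ge(1-2p)^k\ge e^{-3\gamma},
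\]
and for $k$-sets $A,B$ define
\[
K(A,B)=\frac1\delta\sum_{i=0}^r(-1)^i\binom{|A\cap B|}{i}.
\]
If $A\cap B\ne\emptyset$, then $K(A,B)=-\delta^{-1}\binom{|A\cap B|-1}{r}\le0$.

The matrix with entries $\binom{|A\cap B|}{i}\big/\binom nk$ vanishes on $E_j$ for $j>i$. For $j\le i$ it acts on $E_j$ as multiplication by
\[
\binom{k-j}{i-j}\binom{n-i-j}{k-i}\Big/\binom nk
\]
(see \cite[Chapter 6]{godsil-meagher}), and this number lies between $0$ and $p^j\gamma^{i-j}/(i-j)!$. Let $\theta_j$ be the eigenvalue of $K\big/\binom nk$ on $E_j$, so that $\theta_j=0$ for $j>r$. If the sum defining $K$ were extended to $i=k$, it would be the indicator of disjointness, and the eigenvalue would be $\lambda_j/\lambda_0$. Hence for $j\le r$ and $z=\sqrt C$,
\[
\left|\theta_j-\frac{\lambda_j}{\lambda_0}\right|
\le e^{3\gamma}p^j\sum_{h>r-j}\frac{\gamma^h}{h!}
\le\frac{(pz)^je^{(z+3)\gamma}}{z^{r+1}}
\le(pz)^j\Big(\frac2z\Big)^{r+1}\le\frac{4(pz)^j}{C}.
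\]
Here we used $\gamma\le3(r+1)/C$ and took $C$ large. Now $pz\le1$, $\lambda_1/\lambda_0=-p/(1-p)$, and $|\lambda_j|/\lambda_0\le(p/(1-p))^j$. It follows that
\begin{equation}\label{eq:theta}
\theta_0=1+o(1),\qquad\theta_1=-(1+o(1))p,\qquad\theta_j=o(p)\quad\text{for }j\ge2.
\end{equation}

From now on, expectations, inner products and norms of functions on $\D$ refer to a uniformly random block. Let $x_i$ be the indicator that the block contains $i$. A polynomial of degree at most $t$ in the $x_i$ has the same mean on $\D$ as on the family of all $k$-sets. Since $2r\le t$, restriction to $\D$ preserves the mean of the product of any two functions in $E_0\oplus\cdots\oplus E_r$. For a function $g$ on $\D$ and $j\le r$, let $g_j$ be its orthogonal projection to the restriction of $E_j$. Expanding $K$ in an orthonormal eigenbasis, we obtain for independent random blocks $A,B$
\begin{equation}\label{eq:Q}
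\begin{split}
Q(g,h):=\E\big[K(A,B)g(A)h(B)\big]&=\sum_{j=0}^r\theta_j\langle g_j,h_j\rangle\\
&=\theta_0\,\E g\,\E h+\theta_1\langle g_1,h_1\rangle+o(p)\|g\|\|h\|.
\end{split}
\end{equation}

We next bound $g_1$ when $g$ takes values in $\{0,1\}$. Write $g_1=\sum_ia_ix_i$ with $\sum_ia_i=0$, and put $s=k(n-k)/(n(n-1))=(1+o(1))p$. Since $x_i-p\in E_1$, a direct calculation gives
\begin{equation}\label{eq:deg}
\E[g(x_i-p)]=\E[g_1x_i]=sa_i,\qquad \|g_1\|^2=s\sum_ia_i^2.
\end{equation}
As $t\ge4$, the fourth moment of $g_1$ is that of a sum of $k$ of the $a_i$ sampled without replacement. Hoeffding \cite[Theorem 4]{hoeffding} showed that the mean of a continuous convex function of such a sum is at most its mean under sampling with replacement. Thus $\E g_1^4\le p\sum_ia_i^4+3p^2(\sum_ia_i^2)^2$. Applying H\"older's inequality to $\|g_1\|^2=\E[gg_1]$, we get
\begin{equation}\label{eq:four}
\|g_1\|^8\le(\E g)^3\Big(p\sum_ia_i^4+3p^2\Big(\sum_ia_i^2\Big)^2\Big).
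\end{equation}
In particular, by \eqref{eq:deg} and $\sum_ia_i^4\le(\sum_ia_i^2)^2$,
\begin{equation}\label{eq:small}
\|g_1\|^4\le2(\E g)^3/p.
\end{equation}

Let $f$ be the characteristic function of $\F$, and suppose that $\mu=\E f\ge p$. We must show that $\F$ is a star. Since $\F$ is intersecting, $Q(f,f)\le0$. By \eqref{eq:theta} and \eqref{eq:Q},
\[
\mu^2\le(1+o(1))p\|f_1\|^2+o(p)\mu.
\]
Together with $\|f_1\|^2\le\mu$ and $\mu\ge p$, this shows that both $\mu$ and $\|f_1\|^2$ are $(1+o(1))p$. By \eqref{eq:deg} and \eqref{eq:four}, the coefficients of $f_1$ satisfy $\sum_ia_i^2=1+o(1)$ and $\sum_ia_i^4\ge1-o(1)$. So $|a_i|\ge1-o(1)$ for some $i$, say $i=1$. By \eqref{eq:deg} we have $a_1\ge-p\mu/s=-o(1)$, so $a_1$ is positive, and
\[
\E[fx_1]=sa_1+p\mu\ge(1-o(1))p.
\]

Let $g=x_1(1-f)$ and $h=(1-x_1)f$. These are the indicators of the blocks of the star that are missing from $\F$, and of the members of $\F$ outside the star. We have $\E g=o(p)$ and $\E h-\E g=\mu-p\ge0$. By \eqref{eq:small}, $\|g_1\|=o(1)\|g\|$, and so \eqref{eq:Q} gives $Q(h,g)=o(p)\,\E h$. On the other hand, $x_1-p\in E_1$ and $hx_1=0$, so
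\[
Q(h,x_1)=\theta_0\,p\,\E h+\theta_1\E[h(x_1-p)]=(\theta_0-\theta_1)p\,\E h=(1+o(1))p\,\E h.
\]
Finally, $Q(h,x_1)-Q(h,g)=Q(h,x_1f)\le0$, because $\F$ is intersecting. For large $C$ this forces $\E h=0$. Then $\E g=0$ as well, and $f=x_1$.
\qed

\begin{remark}\label{rem_sharp}
Theorem~\ref{thm_ekr} fails whenever $t\le k$ and $2k\le n\le(k-t)^2/(t+1)$. Fix a $k$-set $B$, and let $N_i=\binom ki\binom{n-k}{k-i}$ be the number of $k$-sets meeting it in $i$ points. Spread the total weight
\[
N_i-(-1)^i\binom{t+1}{i}N_0
\]
evenly over these sets. For $i\le t$ we have $N_{i+1}/N_i\ge(k-t)^2/((i+1)n)\ge(t+1)/(i+1)$, so all weights are nonnegative. Sets disjoint from $B$ get weight $0$, and $B$ gets weight $1$, since the hypothesis implies $k>t+1$.

Among the $k$-sets meeting $B$ in $i$ points, the proportion that contain a given $t$-set is a polynomial in $i$ of degree at most $t$. Its $(t+1)$-st difference vanishes, so every $t$-set is covered with total weight $\binom{n-t}{k-t}$. Clearing denominators gives a $t$-design with repeated blocks, in which the block $B$ meets every block. A star centered outside $B$ can then be enlarged by adding $B$.
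\end{remark}

\section{Concluding remarks}

Theorem~\ref{thm_tight} and the result of Brace and Daykin together determine all $n\ge2k\ge6$ for which \eqref{eq:ik} is attained. For families of larger strength our results are less complete, and we mention three questions.

\begin{list}{\labelitemi}{\leftmargin=1em}
\item Ihringer and Kupavskii \cite{ik} extended \eqref{eq:ik} to intersecting $t$-designs with $t$ odd, replacing $(x)_3$ by $(x)_{t+2}$. For odd $k$, a Steiner system $S(k-1,k,2k+1)$ attains this bound with $t=k-2$, and $S(4,5,11)$ is an example. Are these systems the only families that attain it when $t\ge3$ and $n>2k$?

\item We have not closed the logarithmic gap between Theorems~\ref{thm_exist} and~\ref{thm_ekr}. Projective planes give intersecting $2$-designs with $n$ of order $k^2$. Do intersecting $3$-designs with $n$ of order $k^2$ exist for infinitely many $k$?

\item When $k^2/n\to\infty$ and $n/k\to\infty$, Remark~\ref{rem_sharp} shows that the conclusion of Theorem~\ref{thm_ekr} requires $t\ge(1-o(1))k^2/n$. We made no attempt to optimize the constant on either side. What is its correct value?
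\end{list}

\end{document}
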